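\documentclass[twocolumn,amssymb,nobibnotes,aps,pra]{revtex4}
\usepackage{amsmath}
\newcommand{\Nph}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{Short-pulse matter-wave superradiance at arbitrary condensate depletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonperturbative quantum theory of short-pulse matter-wave superradiance is developed in one dimension, with light propagation, all scattering orders and condensate depletion retained. We prove that every Glauber correlation function of the light generated by $N$ atoms is that of a linear amplifier. The error is controlled by the ratio of the gain to $N$ and does not involve the depleted fraction. Without dephasing, the linear description is asymptotically exact below a sharp pulse length $\tau_s$ and fails above it. Below $\tau_s$ we also obtain the local populations of all orders in closed form. Finally, we show that a depletion front enters the sample at an earlier time $\tau_d$ and leaves a condensate fraction $(\tau_d/\tau)^2$ at large $N$. Most of the condensate can therefore be destroyed without any reshaping of the generated pulse.
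\end{abstract}

\maketitle

An elongated Bose condensate driven by a far-detuned laser scatters light collectively along its axis \cite{inouye,moore}. If the pump pulse is short, the atoms recoil both along and against the pump \cite{schneble}. Deng and Hagley \cite{deng} treated this regime in first-order perturbation theory, keeping the orders $n=0,\pm1$. They concluded that the $n=\pm1$ contributions nearly cancel and leave little gain, and they traced the reshaping of the generated pulse to depletion. Zobay and Nikolopoulos \cite{zobay} had solved the semiclassical three-order equations and found subexponential growth, and Buchmann {\em et al.} \cite{buchmann} solved the corresponding operator equations. Both solutions assume an undepleted condensate. Beyond that stage, propagation with many orders has been studied by numerical integration of seeded mean-field equations \cite{zobay,muller}.

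In this Letter we remove the truncation in $n$, the undepleted-condensate assumption and the mean-field approximation together. This allows us to settle five questions: (1) how accurate is the small-signal theory for the full $N$-atom problem; (2) at what pulse length does it fail; (3) does depletion reshape the generated field; (4) how are the atoms distributed among the orders; and (5) how much of the condensate survives.

Specifically, we show that the nonlinear response of one atom is governed by the distance it moves during the pulse. For a short pulse this distance is small even if the atom is spread over many orders. We then follow the quantum state of the light from one atom to the next and bound the accumulated error at the true growth rate of the instability. That motion should set the saturation is expected from the classical theory of collective recoil lasing \cite{classical}, which Robb {\em et al.} \cite{robb} connected to short-pulse experiments in a mean-field model without propagation. The linear solution is also known \cite{zobay,buchmann}. To our knowledge, the error bound for the quantum problem, Eq.~(\ref{main}), and the resulting laws for the depleted condensate, Eqs.~(\ref{pop}) and (\ref{front}), are new.

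To set up the problem we take the longitudinal geometry of Ref.~\cite{deng}. A rectangular, undepleted pump of duration $\tau$ travels along $-\hat{\bf z}$. The generated field travels along $+\hat{\bf z}$ in one transverse mode and starts from vacuum. We measure time in units of $\tau$, so that $0\le t\le1$, and define
\begin{equation}
w=4\omega_R\tau,\qquad g=\gamma\tau,\qquad \zeta^3=4Ngw .
\end{equation}
Here $\omega_R$ is the one-photon recoil frequency, and $\gamma$ is the rate at which an isolated atom scatters pump photons into the generated mode. Throughout we assume $w\le1$ (a short pulse) and $1/N\le g\le1$. With the upper electronic state eliminated, the operator Maxwell-Schr\"odinger equations for the envelopes are \cite{note0}
\begin{subequations}\label{MS}
\begin{align}
\partial_t\psi_n&=-iwn^2\psi_n+\sqrt g\,(a^\dagger\psi_{n-1}-a\psi_{n+1}),\\
\partial_z a&=\sqrt g\sum_{n=-\infty}^{\infty}\psi_{n+1}^\dagger\psi_n ,
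\end{align}
\end{subequations}
where $[a(t),a^\dagger(t')]=\delta(t-t')$. All $N$ atoms start in $n=0$.

In first quantization each atom has a fixed position and an order operator $p=\sum_n n|n\rangle\langle n|$, which is raised by the unitary $U=\sum_n|n+1\rangle\langle n|$. We number the atoms $j=1,\dots,N$ in the sequence in which the light meets them. The density profile then enters only through $x=j/N$, the fraction of the sample traversed. Equations (\ref{MS}) describe a cascaded system \cite{cascade}, in which the output of each atom is the input of the next. For one atom with input $a$, the Heisenberg equation of an atomic operator $X$ and the output field are \cite{qsde}
\begin{subequations}\label{HL}
\begin{align}
\dot X={}&iw[p^2,X]+g(U^\dagger XU-X)\nonumber\\
&+\sqrt g\left(a^\dagger[X,U]+[U^\dagger,X]a\right),\label{HLa}\\
a_{\rm out}(t)={}&a(t)+\sqrt g\,U(t).\label{HLb}
\end{align}
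\end{subequations}
To include the damping of the matter-wave grating, we multiply the coupling of each atom by an independent Brownian phase factor $e^{i\varphi(t)}$, such that $e^{i\varphi(t)-i\varphi(t')}$ has mean $e^{-\Gamma|t-t'|}$. Any $\Gamma\ge0$ is allowed. In the notation of Ref.~\cite{deng}, $\Gamma$ corresponds to $(4R+\gamma_B)\tau$.

We first collect the predictions of the linear theory. Write $a(\bt)=a(t_1)\cdots a(t_r)$, and regard the correlation function $G^{(r)}(\bt,\bt')=\langle a^\dagger(\bt')a(\bt)\rangle$ as the kernel of an operator on $L^2([0,1]^r)$. In the linear theory the light is Gaussian: $G^{(r)}_{\rm lin}$ is the permanent of the matrix $G^{(1)}_{\rm lin}(t_i,t'_l)$, and
\begin{equation}\label{lin}
\partial_xG^{(1)}_{\rm lin}=KG^{(1)}_{\rm lin}+G^{(1)}_{\rm lin}K^\dagger+NgS ,
\end{equation}
with $G^{(1)}_{\rm lin}=0$ at $x=0$. The source is $S(t,t')=e^{iw(t-t')-\Gamma|t-t'|}$, and $K$ is causal convolution with $2iNg\,e^{-\Gamma t}\sin wt$. Its Laplace transform is \cite{note1}
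\begin{align}
\hat K(s)&=\frac{Ng}{s+\Gamma-iw}-\frac{Ng}{s+\Gamma+iw}\nonumber\\
&=\frac{i\zeta^3/2}{(s+\Gamma)^2+w^2}.\label{K}
\end{align}
For $\Gamma=0$ the solution of Eq.~(\ref{lin}) is
\begin{subequations}\label{F}
\begin{align}
G^{(1)}_{\rm lin}(t,t')&=Ng\int_0^xF(x',t)F^*(x',t')\,dx',\\
F(x,t)&=\oint\frac{ds}{2\pi i}\,\frac{e^{st+x\hat K(s)}}{s-iw},
\end{align}
\end{subequations}
where the contour encloses $\pm iw$. As $w\to0$ at fixed $\zeta$, $F$ becomes $\sum_l(i\zeta^3xt^2/2)^l/[l!(2l)!]$.

For large $\zeta$ and $x=t=1$, take the contour $s=\zeta e^{i\vartheta}$. The real part of the exponent is $\zeta(\cos\vartheta+\frac12\sin2\vartheta)+O(1/\zeta)$, whose leading term has its only global maximum at the saddle point $\vartheta=\pi/6$. Rescaling to general $x$ and $t$ gives, uniformly in $w\le1$,
\begin{equation}\label{saddle}
F=\frac{e^{3y/2}}{\sqrt{6\pi y}}\left[1+O(|y|^{-1})\right],\quad y=e^{i\pi/6}\zeta(xt^2)^{1/3},
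\end{equation}
which has the growth exponent of Ref.~\cite{zobay}. We measure the intensity gain by $\A=\max_{0\le t\le1}\exp(\frac{3\sqrt3}{2}\zeta t^{2/3}-2\Gamma t)$, that is,
\begin{equation}\label{gain}
\ln\A=\begin{cases}
\frac{3\sqrt3}{2}\zeta-2\Gamma, & \Gamma\le\frac{\sqrt3}{2}\zeta,\\[3pt]
3\sqrt3\,\zeta^3/(8\Gamma^2), & \Gamma\ge\frac{\sqrt3}{2}\zeta.
\end{cases}
\end{equation}
The photon flux $I_{\rm lin}(t)$ at the exit then satisfies \cite{note2}
\begin{equation}\label{lower}
\int_0^1I_{\rm lin}\,dt\ge\frac{c_0\,Ng\A}{(1+\zeta)^3}.
\end{equation}
Here and below $c_0$ denotes a positive numerical constant.

Our main result compares this theory with the exact solution of Eqs.~(\ref{HL}). {\em Fix an integer $r\ge1$ and a number $0<\beta<1/2$, and suppose that
\begin{equation}\label{eps}
\varepsilon\equiv(1+\zeta)^6(\A/N)^{\beta}\le1 .
\end{equation}
Then the light leaving the sample obeys
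\begin{equation}\label{main}
\big\|G^{(r)}-G^{(r)}_{\rm lin}\big\|_{\rm tr}\le C\varepsilon\,(Ng\A)^r ,
\end{equation}
where $\|\cdot\|_{\rm tr}$ is the trace norm and $C$ depends only on $r$ and $\beta$.} No condition is placed on the population of any order. In the derivation, $C$ may change from line to line.

To derive Eq.~(\ref{main}) we begin with one atom. Its phase $\varphi$ can be absorbed into the field without changing photon numbers, so we omit it for now. Let $\Nph_t=\int_0^ta^\dagger a\,dt'$ and $\Nph=\Nph_1$. The evolution up to time $t$ conserves $\Nph_t-p$. Since $a(t)$ commutes with $U(t')$ for $t>t'$, Eq.~(\ref{HLb}) gives
\begin{equation}\label{expand}
a_{\rm out}(\bt)=\sum_{J}g^{|J|/2}\prod_{i\in J}U(t_i)\prod_{i\notin J}a(t_i).
\end{equation}
The sum runs over subsets of $\{1,\dots,r\}$, and later $U$'s stand to the left. As $U$ is unitary, induction over the atoms with the binomial theorem gives the exact ceiling
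\begin{equation}\label{ceiling}
G^{(r)}(\bt,\bt)\le(N^2g)^r .
\end{equation}

Let $\Psi=|0\rangle\otimes\phi$, where $\phi$ is a normalized field state with at most $m$ photons in $[0,t]$, and put $\alpha=\sqrt{g(m+1)}$. Let $\Pi$ be the supremum of $\|p(t')\Psi\|$ over such states and over $t'\le t$. It is finite by Eq.~(\ref{expand}) and the conservation law. For $X=p^2$, Eq.~(\ref{HLa}) reads
\begin{align*}
\frac{d\langle p^2\rangle}{dt'}={}&g\langle2p+1\rangle\\
&+2\sqrt g\,{\rm Re}\left[\langle pa\Psi|U\Psi\rangle+\langle a\Psi|Up\Psi\rangle\right].
\end{align*}
Up to normalization, $a(t')\Psi$ is a state of the same class, and $\int_0^t\|a\phi\|dt'\le\sqrt m$. Hence $\Pi^2\le g+(2g+4\sqrt{gm})\Pi$, and
\begin{equation}\label{pbound}
\|p(t')\Psi\|\le3\sqrt g+4\sqrt{gm}\le5\alpha .
\end{equation}
Equation (\ref{HLa}) also gives $d(e^{-iwt}U^{\pm1})/dt=\pm2iwe^{-iwt}U^{\pm1}p$, so that
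\begin{equation}\label{free}
\big\|[U^{\pm1}(t)-e^{iwt}U^{\pm1}(0)]\Psi\big\|\le10w\alpha .
\end{equation}
Thus $\alpha$ bounds the spread over orders, while $w\alpha$ bounds the displacement of the atom within the optical grating.

Applying Eq.~(\ref{HLa}) to $\dot U=iwU(2p+1)$, we obtain the exact oscillator equation
\begin{align}
\ddot U+w^2U={}&2iw\sqrt g\,a+2iwgU\nonumber\\
&+2iw\sqrt g\,a^\dagger U^2-4w^2pUp .\label{osc}
\end{align}
The driving term $2iw\sqrt g\,a$ contains no population. This is why depletion drops out when all orders are kept.

To bound the other three terms, let $\phi$ and $\phi'$ be normalized states with exactly $m$ and $m-1$ photons in $[0,t]$. Take the matrix element of Eq.~(\ref{osc}) between $\Psi'=|0\rangle\otimes\phi'$ and $\Psi$. The elements of $U$, $\dot U$ and $U^2$ vanish initially. From $dU^l/dt=ilw(pU^l+U^lp)$ and Eq.~(\ref{pbound}),
\[
|\langle\Psi'|U^l|\Psi\rangle|\le10lw\alpha,\qquad|\langle\Psi'|pUp|\Psi\rangle|\le25\alpha^2
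\]
for $l=1,2$. The oscillator Green function obeys $|\sin w(t-t')|/w\le t-t'$. The three terms therefore contribute at most $10w^2g\alpha+40w^2\alpha^2+50w^2\alpha^2\le200w^2gm$ to $\langle\Psi'|U(t)|\Psi\rangle$. In operator form,
\begin{subequations}\label{resp}
\begin{align}
\langle0|U(t)|0\rangle&=2i\sqrt g\int_0^t\sin w(t-t')\,a(t')\,dt'+Q(t),\\
\|Q(t)\phi\|&\le200\,w^2g\,\|\Nph_t\phi\| .
\end{align}
\end{subequations}
This holds for every $\phi$, because $Q(t)$ lowers $\Nph_t$ by exactly one and so maps different photon-number sectors to orthogonal ones.

To propagate these estimates through the sample without overestimating the gain, we weight the field in time. Define $\lambda\ge0$ and $\kappa$ by
\[
\lambda+\Gamma=\max\left(\Gamma,\tfrac{\sqrt3}{2}\zeta\right),\qquad\kappa=\frac{3\sqrt3\,\zeta^3}{16(\lambda+\Gamma)^2},
\]
so that $\A=e^{2\lambda+2\kappa}$. Let $b(t)=e^{-\lambda t}a(t)/\sqrt{Ng}$, and let $\rho_r$ be the $r$th correlation function of $b$, with $\rho_0$ the total probability. We use the norm $Z_r(\rho)=\sum_{l=0}^r\|\rho_l\|_{\rm tr}$. Differentiating the permanent shows that the linear theory obeys $\partial_x\rho=\mathcal L\rho$, where $(\mathcal L\rho)_0=0$ and
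\begin{align}
(\mathcal L\rho)_r={}&\sum_i\left(\tilde K_i\rho_r+\rho_r\tilde K_i^\dagger\right)\nonumber\\
&+\sum_{i,l}\tilde S(t_i,t'_l)\,\rho_{r-1}(\bt\backslash t_i,\bt'\backslash t'_l).\label{L}
\end{align}
Here $\tilde K_i$ is $\tilde K=e^{-\lambda t}Ke^{\lambda t}$ acting on the $i$th time, and $\tilde S=e^{-\lambda(t+t')}S$ is a positive operator with trace at most one.

The kernel of $\tilde K$ gives $\|\tilde K\|\le\zeta^3/4$, but the Hermitian part of $\tilde K$ has a better upper bound. By Eq.~(\ref{K}), $\hat K(s)$ is the average of $i\zeta^3/[2(s+\Gamma+iu)^2]$ over $|u|\le w$. Also ${\rm Re}[i/(1+iv)^2]=2v/(1+v^2)^2\le3\sqrt3/8$ for real $v$. Hence ${\rm Re}\,\hat K\le\kappa$ on the line ${\rm Re}\,s=\lambda$, and Parseval's theorem gives $\tilde K+\tilde K^\dagger\le2\kappa$. With $M=\sum_i\tilde K_i/N$ we have
\[
\rho_r+M\rho_r+\rho_rM^\dagger=(1+M)\rho_r(1+M)^\dagger-M\rho_rM^\dagger
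\]
and $\|1+M\|^2\le1+2r\kappa/N+\|M\|^2$. Since $\zeta^6/N\le\varepsilon\le1$, it follows that
\begin{equation}\label{stab}
Z_r(\rho+\mathcal L\rho/N)\le\left(1+\frac{2r\kappa+C}{N}\right)Z_r(\rho)
\end{equation}
for any trace-class $\rho$, positive or not.

Next we introduce a photon-number cutoff $m_c\ge1$ and the displacement $d$ that goes with it,
\begin{align*}
m_c&=Ng\A\,(N/\A)^{1-2\beta},\\
d&=w\sqrt{gm_c}=\tfrac14\zeta^3(\A/N)^{\beta}.
\end{align*}
We claim that if the incident light contains at most $m_c$ photons, one atom changes its correlation functions according to
\begin{equation}\label{step}
\rho^{\rm out}=\rho+\frac{\mathcal L\rho}{N}+E,\qquad Z_r(E)\le\frac{C\varepsilon}{N}Z_r(\rho).
\end{equation}
It suffices to check this for a pure state $\phi$. By Eq.~(\ref{expand}), $b_{\rm out}(\bt)\Psi=\sum_lN^{-l/2}T_l(\bt)$, where $T_l$ contains $l$ factors of $U$ and has $L^2$ norm at most $C\sqrt{Z_r}$. A kernel $\langle T'(\bt')|T(\bt)\rangle$ has trace norm at most the product of the $L^2$ norms of $T$ and $T'$. The term $\langle T_0|T_0\rangle$ is $\rho_r$, and four other kinds of term occur.

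(a) In $N^{-1/2}\langle T_0|T_1\rangle$ and its adjoint we insert Eq.~(\ref{resp}). After the average over $\varphi$, the linear part gives the first sum in Eq.~(\ref{L}), divided by $N$. For the remainder we use
\[
e^{-2\lambda t}\|\Nph_t\chi\|^2\le m_cNg\int_0^1\|b(t')\chi\|^2dt'
\]
with $t=t_i$ and $\chi=b(\bt\backslash t_i)\phi$. The error is at most $C\zeta^3dZ_r/N$.

(b) In $N^{-1}\langle T_1|T_1\rangle$ we replace $U(t)$ by $e^{iwt}U(0)$. After the average over $\varphi$, this gives the second sum in Eq.~(\ref{L}), divided by $N$. By Eq.~(\ref{free}) the error is at most $CdZ_r/N$.

(c) The term $N^{-1}\langle T_0|T_2\rangle$ and its adjoint involve $\langle U^\dagger(t)\Psi'|U(t')\Psi\rangle$, with the atom initially in $|0\rangle$ on both sides. Under the same replacement this vanishes, since $\langle-1|1\rangle=0$. These terms are therefore at most $CdZ_r/N$.

(d) All remaining terms are at most $CN^{-3/2}Z_r$.

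\noindent Since $(1+\zeta^3)d+N^{-1/2}\le2\varepsilon$, Eq.~(\ref{step}) follows. The linear theory obeys the same relation over a step $1/N$ in $x$, because $\|\mathcal L\|\le C(1+\zeta^3)$ implies $\|e^{\mathcal L/N}-1-\mathcal L/N\|\le C\varepsilon/N$.

To remove the cutoff we use a stopping argument, as in the theory of Markov chains. Measuring the final order of an atom does not alter the averaged state of the light it has emitted. Given the results $n_1,\dots,n_j$, the light after atom $j$ contains exactly $n_1+\dots+n_j$ photons. Define a stopped chain in which the light bypasses all remaining atoms as soon as this sum exceeds $m_c$, and let $P$ be the probability that this happens. At each step the stopped part of $\rho$ is unchanged, and the rest obeys Eq.~(\ref{step}). Both parts are positive, so their norms add. Starting from vacuum, Eq.~(\ref{stab}) then gives
\begin{equation}\label{moments}
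Z_r(\rho)\le Ce^{2r\kappa x}
\end{equation}
in the stopped chain, for every $r$. The same bound holds in the linear theory.

The operator $Y=\int_0^1b^\dagger b\,dt$ commutes with $\Nph$ and obeys $\Nph\le Nge^{2\lambda}Y$. Normal ordering, with $Ng\ge1$, gives ${\rm tr}\rho_l\le\langle Y^l\rangle\le CZ_l$. Hence $\langle\Nph^l\rangle\le C(Ng\A)^l$ in the stopped chain, and Markov's inequality gives $P\le C(\A/N)^{l(1-2\beta)}$. Choosing $l$ large enough, we obtain
\begin{equation}\label{P}
\sqrt P\le C(\A/N)^{r+1}.
\end{equation}
By the Cauchy-Schwarz inequality, the stopped part of $\rho$ has norm at most $C\sqrt{PZ_{2r}}\le C\sqrt Pe^{2r\kappa x}$. Applying $\mathcal L/N$ to it produces an error of at most $C\varepsilon e^{2r\kappa x}/N$. The whole stopped chain therefore obeys the recursion in Eq.~(\ref{step}) with an error of this size. Its distance $\Delta_j$ from the linear theory, in the norm $Z_r$, satisfies $\Delta_0=0$ and
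\[
\Delta_{j+1}\le\left(1+\frac{2r\kappa+C}{N}\right)\Delta_j+\frac{C\varepsilon}{N}e^{2r\kappa j/N}.
\]
Thus $\Delta_N\le C\varepsilon e^{2r\kappa}$. Returning from $b$ to $a$ costs at most a factor $(Nge^{2\lambda})^r$, which proves Eq.~(\ref{main}) for the stopped chain.

The true and stopped chains agree except on histories of total probability $P$. In either chain these contribute at most $\sqrt{P\langle\Nph^{2r}\rangle}\le C\sqrt P(N^2g)^r$ to $\|G^{(r)}\|_{\rm tr}$, by Eqs.~(\ref{ceiling}) and (\ref{moments}) and $\A\le N$. By Eq.~(\ref{P}) this is at most $C(\A/N)(Ng\A)^r$, and the proof of Eq.~(\ref{main}) is complete.

The first three questions can now be answered. (1) Equations (\ref{lower}) and (\ref{main}) bound the relative error of the exact flux $I(t)$,
\begin{equation}\label{rel}
\frac{\int_0^1|I-I_{\rm lin}|\,dt}{\int_0^1I_{\rm lin}\,dt}\le C(1+\zeta)^9\left(\frac{\A}{N}\right)^{\beta}.
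\end{equation}
The gain is given by Eq.~(\ref{gain}), so the small gain found in Ref.~\cite{deng} requires $\zeta^3\ll1+\Gamma^2$ in addition to a short pulse.

(2) For $\Gamma=0$ we have $\ln\A=(\tau/\tau_s)^{2/3}\ln N$, where
\begin{equation}\label{taus}
\tau_s=\frac{1}{4\sqrt{N\gamma\omega_R}}\left(\frac{2\ln N}{3\sqrt3}\right)^{3/2}.
\end{equation}
Fix any $0<\eta<1$. For $\tau\le(1-\eta)\tau_s$, the error (\ref{rel}) vanishes as a power of $N$. For $\tau\ge(1+\eta)\tau_s$, the linear prediction (\ref{lower}) exceeds the exact ceiling (\ref{ceiling}) by a power of $N$. The threshold $\tau_s$ is therefore sharp, including its numerical coefficient.

(3) Below $\tau_s$ the shape of the pulse is asymptotically that of the linear theory, whatever the depletion. The depletion-induced steepening of Ref.~\cite{deng} was derived with only $n=0$ and $n=1$ retained. It does not carry over to this regime.

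To find the distribution of the atoms we set $\Gamma=0$. We let $N\to\infty$ with $g\to0$, $Ng\to\infty$ and $\tau\le(1-\eta)\tau_s$. {\em At any fixed $0<x\le1$, the probability of order $n$ at the end of the pulse is
\begin{subequations}\label{pop}
\begin{align}
P_n(x)&\simeq e^{-2\sigma}I_n(2\sigma),\label{popa}\\
\sigma(x)&=Ng^2\int_0^x\Big|\int_0^1F(x',t)\,dt\Big|^2dx',
\end{align}
\end{subequations}
where $I_n$ is a modified Bessel function. Precisely, the cumulative distributions of the two sides of Eq.~(\ref{popa}) differ by an amount that tends to zero uniformly in $n$, even if $\sigma\to\infty$.}

To show this we apply Eq.~(\ref{main}) to the atoms upstream of the chosen one. In this derivation $N$, $\zeta$ and $\A$ refer to those atoms, so that $\zeta=O(\ln N)$, while $\A/N$ and $\varepsilon$ are bounded by negative powers of $N$. We also have
\begin{equation}\label{siglow}
\sigma\ge c_0Ng^2\A/(1+\zeta)^4 .
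\end{equation}
This follows from Eq.~(\ref{saddle}) for large $\zeta$, and from continuity and positivity for bounded $\zeta$.

We first eliminate the motion of the chosen atom. At $w=0$ its propagator from $t$ to $1$ is $V=\exp[\sqrt g(UB_t^\dagger-U^\dagger B_t)]$, where $B_t=\int_t^1a\,dt'$. With $\xi=\sqrt g(e^{ik}-1)$,
\[
W_t\equiv V^\dagger e^{ikp}V=e^{ig(1-t)\sin k}\,e^{\xi UB_t^\dagger-\xi^*U^\dagger B_t}\,e^{ikp}.
\]
Let $h(t)$ be the mean of $W_t$ in the exact state at time $t$. Then $h(1)=\sum_nP_ne^{ikn}$. The two evolutions differ only by the kinetic energy, so
\begin{align*}
\dot h&=iw\big\langle p[p,W_t]+[p,W_t]p\big\rangle,\\
[p,W_t]&=\left[\xi UB_t^\dagger+\xi^*U^\dagger B_t-|\xi|^2(1-t)\right]W_t .
\end{align*}
Moving $W_t$ to the left changes only the phase of $\xi$ and the sign of the last term. The operator $B_t$ acts on light that has not yet reached the atom. For $m$ incident photons, $[p,W_t]$ and its adjoint therefore map the state to vectors of norm at most $2|\xi|\sqrt{m+1}+|\xi|^2\le4|k|\alpha$. Using Eq.~(\ref{pbound}) and averaging over $m$, we find
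\begin{equation}
|h(1)-h(0)|\le40|k|wg\,\langle\Nph+1\rangle .
\end{equation}
We have $\langle\Nph+1\rangle\le CNg\A$. If $\sigma k^2$ is bounded, Eq.~(\ref{siglow}) shows that the right side is $O[(1+\zeta)^5\sqrt{\A/N}\,]$, which tends to zero.

It remains to evaluate $h(0)$. The incident state commutes with $\Nph$, so the phase $U$ drops out of $W_0$ and odd field moments vanish. Equations (\ref{main}) and (\ref{siglow}) give $\langle B_0^{\dagger r}B_0^r\rangle=r!(\sigma/g)^r[1+o(1)]$ for each $r$. Every even moment of a quadrature is a combination of these with positive coefficients. The moments of $(B_0+B_0^\dagger)/\sqrt{1+2\sigma/g}$ thus converge to those of a standard Gaussian, and so does its characteristic function. Since $g\to0$, we obtain
\begin{equation}
\sum_nP_ne^{ikn}=e^{-2\sigma(1-\cos k)}+o(1)
\end{equation}
whenever $\sigma k^2$ is bounded. The exponential is the characteristic function of the right side of Eq.~(\ref{popa}). Along a sequence on which $\sigma$ has a finite limit, this covers all $|k|\le\pi$. Along one on which $\sigma\to\infty$, it shows that $n/\sqrt{2\sigma}$ tends to a standard Gaussian for both distributions. In either case the cumulative distributions approach each other uniformly. Every sequence has a subsequence of one of these two types, which establishes Eq.~(\ref{pop}).

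Equation (\ref{popa}) is the Kapitza-Dirac pattern $J_n^2(2|\Phi|)$ averaged over a complex Gaussian pulse area with $\langle|\Phi|^2\rangle=\sigma$. The same form is known for electrons crossing a prescribed thermal field \cite{digiulio}. Here the atoms generate the field themselves. For large $\zeta_x=\zeta x^{1/3}$, Eq.~(\ref{saddle}) gives the width and the mean \cite{note3} of the pattern as
\begin{equation}\label{sig}
\sigma\simeq\frac{\gamma}{4\omega_R}\,\frac{e^{3\sqrt3\,\zeta_x/2}}{12\sqrt3\,\pi\zeta_x},\qquad
\frac{\langle n\rangle}{2\sigma}\simeq\frac{4\omega_R\tau}{\zeta_x}.
\end{equation}
The second relation quantifies the near equality of positive and negative orders, at any depletion.

Finally, we follow the destruction of the condensate. Let $\gamma/4\omega_R=N^{-\mu}$ with $0<\mu<1$, and fix $0<\tau/\tau_s<1$. Then $w^2=\zeta^3N^{\mu-1}/4\to0$, $g=wN^{-\mu}\to0$ and $Ng=\zeta^3/4w\to\infty$, so Eq.~(\ref{pop}) applies. By Eq.~(\ref{sig}),
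\[
\frac{\ln\sigma(x)}{\ln N}\to x^{1/3}\left(\frac{\tau}{\tau_s}\right)^{2/3}-\mu .
\]
Put $\tau_d=\mu^{3/2}\tau_s$. For $x<(\tau_d/\tau)^2$ we have $\sigma\to0$ and $P_0\to1$. For $x>(\tau_d/\tau)^2$ we have $\sigma\to\infty$ and $P_0\to0$. A depletion front thus enters at the exit end at $\tau_d$ and moves against the generated light. Integrating over $x$, we find that the mean number $N_0$ of atoms left in $n=0$ obeys
\begin{equation}\label{front}
\frac{N_0}{N}\to\min\left[1,\left(\frac{\tau_d}{\tau}\right)^2\right],\qquad\tau<\tau_s .
\end{equation}
The fraction that survives as $\tau$ approaches $\tau_s$ is $\mu^3$, which can be arbitrarily small. For $\mu=1/2$, up to seven eighths of the condensate is lost while the light remains linear and Gaussian. Throughout $\tau_d<\tau<\tau_s$ the undepleted theory would place $2\sigma\gg1$ times the local atom number in the orders $\pm1$ behind the front. It then fails completely for the atoms, although it is asymptotically exact for the light.

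We note that these results concern the model (\ref{MS}). It omits pump depletion, atomic interactions and additional transverse modes. It also omits the upper electronic state, so we make no claim about the halos discussed in Ref.~\cite{deng}. The constants in Eq.~(\ref{main}) have not been optimized, and the bound should be read as an asymptotic statement rather than a numerical error bar for present samples. The limits (\ref{taus}) and (\ref{front}) are approached only logarithmically, so Eq.~(\ref{pop}) is the better basis for comparison with experiment. The saturated burst beyond $\tau_s$ is not treated.

In conclusion, we have determined the statistics of the light and the local populations of all orders in short-pulse matter-wave superradiance, starting from the $N$-atom quantum dynamics with propagation. The solution holds from the first spontaneous photons to a sharp saturation threshold. Depletion and saturation turn out to be separate events. Between them a front converts the condensate into a broad bi-directional diffraction pattern, and the sample continues to act as a linear amplifier.

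\begin{thebibliography}{99}
\bibitem{note0} As in Ref.~\cite{buchmann}, the transit time of the light and the motion of the atomic envelopes during the pulse are neglected. The refractive index gives $a$ a phase that depends only on the number of atoms traversed. It is removed by a phase change of each $\psi_n$ proportional to $n$, which leaves the initial state and all populations unchanged.
\bibitem{note1} This has the form of the gain term in Eq.~(4) of Ref.~\cite{deng}, with $N\gamma=\kappa_0g_0n_0L$, except that $D_-$ is replaced by its complex conjugate. The replacement is needed because the $n=-1$ order radiates through $\psi_0^\dagger\psi_{-1}$.
\bibitem{note3} It suffices to consider the last atom. Equation (\ref{HLa}) for $X=p$ and Eq.~(\ref{resp}) give $\langle n\rangle=g+N^{-1}{\rm tr}[(K+K^\dagger)G^{(1)}]+O(w^2g^{3/2}\langle\Nph^{3/2}\rangle)$. By Eqs.~(\ref{lin}) and (\ref{main}), this equals $g\int_0^1|F(1,t)|^2dt+O[g\A(1+\zeta)^3\varepsilon]$. For large $\zeta$ the first term is asymptotic to $g\A/(6\sqrt3\pi\zeta^2)$, and the error is smaller by a power of $N$.
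\end{thebibliography}

\end{document}
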